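# A short proof of the Calegari–Fenley theorem on ℝ-covered foliations

Claude

*Autonomous unpublished manuscript*

**Abstract.** An ℝ-covered foliation of a closed atoroidal 3-manifold is transverse to a pair of very full laminations that bind every leaf. We give a short proof of this theorem of Calegari and Fenley, including the construction of the universal circle. Uniform and non-uniform foliations are treated together, and no leaves are blown down. We do not use harmonic measures, earthquakes, the convergence group theorem or geometrization.

## 1. Introduction

Throughout, $M$ is a closed connected orientable 3-manifold and $G=\pi_1(M)$. The foliation $\mathcal F$ is taut, co-orientable, leafwise smooth and *ℝ-covered*: its lift to $\widetilde M$ is the foliation of $\mathbb R^3$ by horizontal planes. We denote the lifted leaves by $H_t$, for $t\in L\cong\mathbb R$. *Atoroidal* means that $G$ contains no $\mathbb Z^2$. Transversality is topological.

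We say that $\mathcal F$ has *hyperbolic leaves* if it carries a leafwise metric of curvature $-1$ that varies continuously with its leafwise derivatives. For atoroidal $M$, Candel's theorem provides such a metric [Can]; see also [CD]. Geodesics are always taken in this metric.

**Theorem A.** *If $\mathcal F$ has hyperbolic leaves, then the cylinder $\bigcup_t\partial H_t$ has a canonical product structure $S\times L$, with $S$ a circle, in which $G$ acts diagonally.*

**Theorem B.** *If $M$ is atoroidal, then it contains essential laminations $\Lambda^+$ and $\Lambda^-$ with the following properties.*

1. *Their complementary regions are finite-sided ideal polygon bundles over the circle.*
2. *Each is transverse to $\mathcal F$ and meets its leaves in geodesics.*
3. *They are transverse to each other, and their lifts cut every $H_t$ into compact finite-sided polygons.*

*If $M$ is not atoroidal but $\mathcal F$ has hyperbolic leaves, then there is a $\pi_1$-injective immersed torus transverse to $\mathcal F$ that is regulating: each of its lifts meets every $H_t$. It can be chosen embedded whenever $M$ contains an embedded incompressible torus.*

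### Previous proofs

These are Theorems 4.6.4 and 5.3.13 of Calegari [Cal], who followed an outline of Thurston. Fenley [Fen] constructed the laminations independently.

Both authors build $S$ by separating the uniform and non-uniform cases, and in the second case they first collapse $\mathcal F$ to a minimal foliation. The later account [FP, §2.5] follows the same route. Calegari also uses harmonic measures and random walks. To obtain the laminations he uses Hinkkanen's theorem, the convergence group theorem of Gabai and Casson–Jungreis, and the topology of gut regions. Fenley uses earthquakes.

The universal circles of Calegari–Dunfield [CD] exist for general taut foliations, but come only with monotone maps to the $\partial H_t$. The zippers of Calegari–Loukidou [CL] streamline the construction in uniform settings, assuming that $M$ is hyperbolic. I know of no proof of the full Theorem B that is simpler than the original two.

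### What is new

The statements are not new. The proof has four main simplifications.

- **One element gives the universal circle.** Any nontrivial element that fixes a leaf produces a marker over a whole half-line of $L$, and Theorem A follows quickly (§3).
- **A least-element argument excludes the quasisymmetric case** (Lemma 5). This replaces Hinkkanen's theorem and the convergence group theorem.
- **Compactness of a space of triples replaces gut regions** (Lemma 6).
- **One divergence lemma gives both laminations** and shows that they are distinct (§7).

Given the leafwise metric, Theorem A and the atoroidal case use only the following standard results beyond elementary geometry and topology.

- *Hölder's theorem* [Nav]. A group acting freely on $\mathbb R$ is abelian. So is an Archimedean bi-ordered group.
- *Quasigeodesics in $\mathbb H^2$* [CDP]. They stay uniformly close to geodesics. Also, given $\lambda,c$, there is $N$ with this property: a sequence whose strings of at most $N$ steps are $(\lambda,c)$-quasigeodesic is quasigeodesic, with constants depending only on $\lambda,c$.
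- *Quasisymmetric maps* [Ahl]. For fixed $k$, the $k$-quasisymmetric homeomorphisms of $\mathbb R$ fixing $0$ and $1$ form a compact family of homeomorphisms of $\mathbb R\cup\{\infty\}$.

Two further classical results, used only for toroidal $M$, are stated in §8. The corollaries drawn from Theorem B in [Cal] and [Fen], such as the collapse to a pseudo-Anosov flow, are not reproved here.

Several ideas are borrowed. Markers come from work of Thurston, Calegari, Fenley and Calegari–Dunfield. Steps 1 and 2 of Proposition 8 are Thurston's argument from [Cal, Theorem 5.3.4]. The use of common powers in Lemma 9 extends an idea in [Cal, Lemma 5.3.7]. Lemma 4 ends as the usual proof of Solodov's theorem does [Nav]. The treatment of outer arcs is modelled on the surface case [CB].

## 2. Preliminaries

Choose a transversal $t\mapsto o_t\in H_t$ and a continuous leafwise unit vector field along it. The leafwise exponential map identifies $\widetilde M$ with $\mathbb H^2\times L$. Each $g\in G$ then acts by
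$$g(z,t)=(A_g(t)z,\ gt),$$
where $A_g:L\to\mathrm{PSL}_2(\mathbb R)$ is continuous and $t\mapsto gt$ is increasing. The action is free, proper and cocompact. The group $G$ is torsion-free because $M$ is aspherical.

Fix a compact set $D$ with $GD=\widetilde M$. Let $d$ be a lifted Riemannian distance on $\widetilde M$, and let $d_t$ be the hyperbolic distance in $H_t$. "Leaf" will mean one of the $H_t$.

Call nontrivial $g,h\in G$ *commensurable* if $g^i=h^j$ for some $i,j\ne0$. This is an equivalence relation. Commensurable elements fix the same leaves.

**(P1)** *On pairs of points in a common leaf, a bound on $d$ gives a bound on $d_t$, and conversely.* To see this, translate one point into $D$. Either bound confines the other point to a compact set.

**(P2)** *There is $\varepsilon_0>0$ such that a nontrivial element fixing a leaf moves each point of that leaf a leafwise distance at least $\varepsilon_0$.* This follows from freeness, properness and cocompactness. Such an element therefore acts on the leaf as a hyperbolic isometry.

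**(P3)** *Every $G$-orbit in $L$ is unbounded in both directions, and some nontrivial element fixes a leaf.* If the first claim failed, $G$ would fix a leaf. It would then act freely and properly on a plane, although $H_3(G)\neq0$. If the second failed, $G$ would be abelian by Hölder's theorem. But $\widetilde M$ has exponential growth by (P1).

**(P4)** *Let $g,h\ne1$ and $i_n\to\infty$. If the elements $g^{-i_n}h^{j_n}$ move a point a bounded distance, then $g$ and $h$ are commensurable.* Indeed, these elements take only finitely many values. In particular, if the forward orbits of $g$ and $h$ are at finite Hausdorff distance, then $g$ and $h$ are commensurable.

## 3. The universal circle

Let $E=\partial\mathbb H^2\times L=\bigcup_t\partial H_t$. Call two points of $E$ *parallel* if leafwise geodesic rays ending at them are at finite Hausdorff distance in $\widetilde M$. By (P1), distinct points of one circle $\partial H_t$ are never parallel.

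A *marker* over an interval $I\subset L$ is a continuous section $I\to E$ whose values are all parallel. The group $G$ permutes the markers. Two markers over the same interval are equal or disjoint.

**Lemma 1.** *Let $g\ne1$, and let $I\subset L$ be a compact interval with $gI\subset I$. For $t\in I$, the points*
$$x_n(t)=g^{-n}o_{g^nt}\in H_t\qquad(n\ge0)$$
*converge to a point $m_g(t)\in\partial H_t$, and $m_g$ is a marker over $I$. Its rays are at finite Hausdorff distance from $\{g^{-n}o_0:n\geq0\}$. If $gt=t$, then $m_g(t)$ is the repelling fixed point of $g$ on $\partial H_t$.*

*Proof.* We show that the sequences $x_n(t)$ are quasigeodesic, uniformly in $t\in I$. Put $\rho_j(s)=d_s(o_s,x_j(s))$. Then
$$d_t(x_n(t),x_{n+j}(t))=\rho_j(g^nt).$$
Each $\rho_j$ is continuous. By properness, $\rho_j\to\infty$ uniformly on $I$.

Suppose $gs=s$. By (P2), $\rho_j(s)=j\ell+O(1)$ for some $\ell>0$. The local-to-global principle involves only finitely many $\rho_j$. So $s$ has an open interval neighbourhood $U_s$ in $I$ such that the strings of $x_n(t)$ along which $g^nt\in U_s$ are uniformly quasigeodesic.

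Finitely many $U_s$ cover the fixed points in $I$. Outside their union, $|gt-t|$ is bounded below. Since the orbit $g^nt$ is monotone, each sequence $x_n(t)$ is a concatenation of a bounded number of uniform quasigeodesics, some of them single steps.

Two consecutive pieces cannot fellow-travel far from their junction, because $\rho_j\to\infty$ uniformly. So the Gromov products at the junction are bounded, and the union of the two pieces is a uniform quasigeodesic. Induction on the number of pieces proves the claim.

It follows that $x_n(t)$ converges in the closed disc uniformly in $t$, so $m_g$ is continuous. The ray to $m_g(t)$ is at finite Hausdorff distance from $\{x_n(t)\}$. Finally, $d(x_n(t),g^{-n}o_0)=d(o_{g^nt},o_0)$ is bounded. The remaining assertions follow. ∎

**Lemma 2.** *There are two disjoint markers over some half-line $[c,\infty)$.*

*Proof.* By (P3), some $g\ne1$ fixes a leaf $c$. If the fixed leaves of $g$ are unbounded above, then $m_g$ and $m_{g^{-1}}$ are markers over $[c,\infty)$, and they differ at $c$.

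Otherwise take $c$ to be the highest fixed leaf. Replacing $g$ by its inverse if necessary, assume $gt<t$ for $t>c$. Then $m_g$ is a marker over $[c,\infty)$. Choose $h$ with $hc>c$. If $m_g$ and $hm_g$ agreed over $[hc,\infty)$, then $g$ and $hgh^{-1}$ would be commensurable, by Lemma 1 and (P4). But $hgh^{-1}$ fixes $hc$ and $g$ does not. ∎

**Proof of Theorem A.** Translate the two markers so that their domain contains every leaf meeting $D$. By compactness, they subtend a visual angle of at least some $\varepsilon>0$ at every point of $D$. Hence, for every $t$ and every $z\in H_t$, some two markers over $[t,\infty)$ subtend an angle of at least $\varepsilon$ at $z$.

Given an open arc of $\partial H_t$, choose $z$ from which its complement has visual size less than $\varepsilon$. One of the two markers must meet the arc. So markers over $[t,\infty)$ meet $\partial H_t$ densely. By symmetry, so do markers over $(-\infty,t]$.

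For $s<t$, the markers over $[s,t]$ therefore give a bijection between dense subsets of $\partial H_s$ and $\partial H_t$. They are disjoint and continuous, so this bijection preserves cyclic order. It extends uniquely to a homeomorphism $\phi_{st}:\partial H_s\to\partial H_t$.

For $r<s<t$, the identity $\phi_{st}\phi_{rs}=\phi_{rt}$ holds on a dense set, hence everywhere. Put $\phi_{ts}=\phi_{st}^{-1}$, $\phi_{tt}=\mathrm{id}$ and $S=\partial H_0$. The bijection $S\times L\to E$ given by $(\xi,t)\mapsto\phi_{0t}(\xi)$ is continuous, as one sees by trapping a value between two nearby markers. It is therefore a homeomorphism. Since $G$ permutes the markers, it acts diagonally. ∎

By construction, every marker has the form $\{p\}\times I$.

A *chord* is an unordered pair $\gamma$ of distinct points of $S$. It determines a geodesic $\gamma_t\subset H_t$ for each $t$, and a properly embedded plane $\Pi_\gamma=\bigcup_t\gamma_t$. Two chords *cross* if their endpoints are distinct and linked.

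Let $T$ be the space of positively ordered triples in $S$. Taking centres of ideal triangles gives a proper equivariant surjection $T\times L\to\widetilde M$. This proves the first of two further facts.

**(P5)** *$G$ acts freely, properly and cocompactly on $T\times L$.* So the stabilizer of a point of $T$ acts freely and properly on $L$, and is trivial or infinite cyclic.

**(P6)** *No chord is $G$-invariant.* Otherwise the leafwise distance to $\Pi_\gamma$ would descend to an unbounded continuous function on $M$.

## 4. Three consequences of atoroidality

In §§4–7, $G$ contains no $\mathbb Z^2$. Thus **commuting nontrivial elements are commensurable**.

An element with no fixed leaf is either *upward*, meaning $gt>t$ for all $t$, or *downward*. We write $\operatorname{Fix}(g)$ for the fixed set of $g$ in $S$.

**Lemma 3.** *No nontrivial element is commensurable with all its conjugates. Consequently $G$ has no nontrivial abelian normal subgroup, and $G$ acts faithfully on $S$.*

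*Proof.* Suppose $x$ is such an element. Its set of periodic points in $S$ is $G$-invariant, so $x$ fixes no leaf, by (P2) and (P6).

Let $h\ne1$ fix a leaf. Then $hx^ph^{-1}=x^q$ for some $p,q>0$. We have $p\ne q$, since $h$ and $x$ are not commensurable. Inverting $h$ if necessary, assume $q<p$. The relation forces the rotation number of $x$ on $S$ to be rational. Replacing $x$ by a power, assume $\operatorname{Fix}(x)\neq\emptyset$.

The elements $x_n=h^nxh^{-n}$, for $n\geq 1$, satisfy
$$x_n^{\,p^n}=x^{q^n}.$$
So they are distinct, and $\operatorname{Fix}(x_n)=\operatorname{Fix}(x)$. The group $\langle x,x_n\rangle$ centralizes $x^{q^n}$. Its nontrivial elements are thus commensurable with $x$, so it acts freely on $L$. By Hölder's theorem it is abelian, hence cyclic. For a suitable generator $y$ we have $x=y^i$ and $x_n=y^j$ with $0<j<i$, and $y$ fixes $\operatorname{Fix}(x)$ pointwise.

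It follows that $x_n0$ lies between $0$ and $x0$. Likewise, $x_nz$ lies between $z$ and $xz$ for each $z$ in a component of $S\setminus\operatorname{Fix}(x)$. Let $\theta\in T$ consist of $z,x^2z,x^4z$ for such a $z$, or let $\theta$ be arbitrary if there is no such $z$. Then $x_n(\theta,0)$ stays in a compact set, contradicting (P5).

A nontrivial element of an abelian normal subgroup would be commensurable with all its conjugates. The kernel of the action on $S$ is normal, and is cyclic by (P5). ∎

**Lemma 4.** *$G$ fixes no point of $S$.*

*Proof.* Suppose $G$ fixes $p$. Call $h\ne1$ *expanding* if it fixes a leaf and $p$ is its repelling point. Every nontrivial element that fixes a leaf is expanding or has expanding inverse.

Let $h$ be expanding and fix the leaf $c$. If $hb\le b$ for arbitrarily large $b$, then Lemma 1 gives the marker $m_h=\{p\}\times[c,\infty)$. This marker meets all its translates. By Lemma 1 and (P4), $h$ is then commensurable with all its conjugates, contradicting Lemma 3. So $ht>t$ near $+\infty$. By symmetry, $ht<t$ near $-\infty$.

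Hence we get a bi-invariant total order on $G$ by declaring $g<g'$ when $gt<g't$ for all large $t$.

Let $h$ be expanding, let $g\in G$, and take $n$ large. Then $g^{-1}h^n$ maps a long interval of $L$ over itself, so it fixes a leaf. Let $q$ be the attracting point of $h$, and let $K\subset S\setminus\{p\}$ be a compact arc with $g^{-1}q$ in its interior. For large $n$, the element $g^{-1}h^n$ maps $K$ into its interior. So $g^{-1}h^n$ is expanding, and $g<h^n$. Thus $\langle h\rangle$ is unbounded in the order.

In any bi-ordered group, the elements generating bounded subgroups form a convex normal subgroup $N$ with Archimedean quotient. We have just shown that $N$ acts freely on $L$. By Hölder's theorem, $N$ and $G/N$ are both abelian. This contradicts Lemma 3. ∎

A *box* is a pair $Q=(I,J)$ of disjoint closed arcs in $S$. Let $Q^\perp$ be the box formed by the closures of the two complementary arcs. The Liouville measure of $Q$ at level $t$ is
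$$\mu_t(Q)=\iint_{I\times J}\frac{dx\,dy}{(x-y)^2},$$
computed in upper half-plane coordinates on $H_t$. It satisfies $e^{-\mu_t(Q)}+e^{-\mu_t(Q^\perp)}=1$. It tends to $0$ exactly when the distance between the half-planes spanned by $I$ and $J$ tends to infinity.

**Lemma 5.** *There are boxes $Q_n$ and levels $s_n,t_n$ with $\mu_{s_n}(Q_n)=\log2$ and $\mu_{t_n}(Q_n)\to\infty$.*

*Proof.* Suppose not. Both boxes determined by $x-y,\ x,\ x+y,\ \infty$ have measure $\log 2$. So the maps $\phi_{st}$ are uniformly quasisymmetric, and hence so are the elements of $G$ acting on $S=\partial H_0$.

Fix $\theta\in T$ and a metric on $S$. Put $\|g\|=\max_{z\in S}\operatorname{dist}(gz,z)$. This function is symmetric and subadditive.

*There are nontrivial elements of arbitrarily small norm.* By (P5), choose $g_n$ taking $(\theta,n)$ into a fixed compact subset of $T\times L$. Infinitely many $g_n$ are distinct. By compactness of quasisymmetric maps, a subsequence of distinct ones converges uniformly on $S$. Along it, $\|g_mg_n^{-1}\|\to0$.

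*A nontrivial element of small norm fixes no leaf.* Identify each $H_t$ with $\mathbb H^2$ so that $\theta$ becomes $(0,1,\infty)$. The resulting maps $S\to\partial\mathbb H^2$ are equicontinuous. So if $\|g\|$ is small, the centres of $\theta$ and $g\theta$ are less than $\varepsilon_0$ apart in every $H_t$. Now apply (P2).

Let $\Omega=\{g:\|g\|<\delta\}$. Choose $\delta$ so small that $\Omega\theta$ is relatively compact in $T$ and no nontrivial element of norm less than $2\delta$ fixes a leaf. Then distinct elements of $\Omega$, viewed as functions on $L$, have disjoint graphs. So $\Omega$ is totally ordered by pointwise comparison. By (P5), only finitely many $g\in\Omega$ send $0$ into a given bounded interval. Hence $\Omega$ has a **least upward element** $x$.

If $\|a\|<(\delta-\|x\|)/2$, then $axa^{-1}$ and $a^{-1}xa$ are upward elements of $\Omega$. So $axa^{-1}\ge x$ and $a^{-1}xa\ge x$. Conjugating the second inequality gives $x\ge axa^{-1}$. Thus $x$ commutes with every element of sufficiently small norm.

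Given $h\in G$, choose $a\ne1$ so small that both $a$ and $hah^{-1}$ commute with $x$. Then $hxh^{-1}$ is commensurable with $hah^{-1}$, and hence with $x$. This contradicts Lemma 3. ∎

## 5. Invariant laminations

An *invariant lamination* is a nonempty, closed, $G$-invariant set $\Lambda$ of pairwise non-crossing chords. It gives a geodesic lamination $\Lambda_t$ in each $H_t$. The chords $\gamma$ for which $\Pi_\gamma$ meets $D$ form a compact set meeting every orbit. So every invariant lamination contains a minimal one.

A *gap* is the set $A\subset S$ of ideal points of a component of $H_t\setminus\Lambda_t$. This notion is independent of $t$. A gap is closed and has at least three points. The components of $S\setminus A$ are its *outer arcs*. The chords bounding them are its *sides*, and they belong to $\Lambda$.

**Lemma 6.** *Every invariant lamination has a gap. Every gap is finite, and its pointwise stabilizer is generated by an upward element.*

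*Proof.* If there is no gap, then $\Lambda_0$ foliates $H_0$. The leaf space of this foliation is a simply connected 1-manifold. It is Hausdorff, since a convergent sequence of geodesics has only one limit. So it is a line. Towards each end of this line, the chords shrink to a point of $S$. We obtain an invariant set of one or two points, contradicting Lemma 4 or (P6).

Now consider the closed invariant set
$$Y=\{(a,b,x)\in T:\ \{a,b\}\in\Lambda,\text{ and no chord of }\Lambda\text{ crosses }\{a,x\}\text{ or }\{b,x\}\}.$$
A triple lies in $Y$ exactly when $(a,b)$ is an outer arc of a gap $A$ and $x\in A\setminus\{a,b\}$. Nearby triples of $Y$ span overlapping triangles, so they belong to the same gap. Their outer arcs overlap, so they are equal. Thus $(a,b)$ is locally constant on $Y$.

Since $(Y\times L)/G$ is compact, we get two conclusions:

- There are finitely many orbits of outer arcs.
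- The stabilizer $B$ of an outer arc $(a,b)$ of $A$ acts cocompactly on $(A\setminus\{a,b\})\times L$.

Put $\gamma=\{a,b\}$, and suppose first that neither $a$ nor $b$ is isolated in $A$. Drop perpendiculars from the points of $A\setminus\gamma$ to $\gamma_t$. Their feet are unbounded in both directions. By cocompactness there is $C$, independent of $t$, such that each foot has another foot on each side of it at distance between $1$ and $C$. So the feet are $C$-dense in every $\gamma_t$, and $\Pi_\gamma/B$ is compact. This closed orientable surface is foliated by the images of the $\gamma_t$, so it is a torus. Then $B\cong\mathbb Z^2$, a contradiction.

So one of $a,b$ is isolated in $A$, and $B$ also fixes its other neighbour in $A$. By (P5) and cocompactness, $B$ is generated by an upward element. The compact space $((A\setminus\gamma)\times L)/B$ is then a bundle over a circle with fibre $A\setminus\gamma$. This fibre is compact, so both $a$ and $b$ are isolated.

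This applies to every side. So $(a,b)$ extends to a chain of consecutive outer arcs $(a_i,a_{i+1})$ of $A$, indexed by $i\in\mathbb Z$. All of them have stabilizer $B$. If the chain closes up, then $A$ is finite and we are done.

Otherwise two arcs of the chain lie in the same orbit. So some $h\in G$ satisfies $ha_i=a_{i+j}$ for all $i$, with $j\ne0$. This element normalizes $B$, and so commutes with its upward generator. But no nonzero power of $h$ lies in $B$, a contradiction. ∎

We will twice use the following observation.

**(Z)** *If two chords $\sigma,\sigma'$ share an endpoint, then there are $g_n\in G$ such that $g_n\sigma$ and $g_n\sigma'$ converge to the same chord.* Indeed, take points of $\sigma_0$ tending to the shared endpoint, translate them into $D$, and pass to a subsequence.

**Lemma 7.** *In a minimal invariant lamination $\Lambda$, no chord is isolated and no three chords share an endpoint.*

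*Proof.* Say that $\gamma\in\Lambda$ is *pinned at* $p\in\gamma$ if all chords of $\Lambda$ near $\gamma$ contain $p$. An isolated chord is pinned, and so is the middle one of three chords sharing an endpoint. Pinned chords form an open invariant set. So if the lemma fails, every chord is pinned.

Let $\sigma$ be a side of a gap, let $p\in\sigma$, and let $\sigma'$ be the adjacent side at $p$. By (Z), some $g_n\sigma$ and $g_n\sigma'$ converge to one chord $\delta\in\Lambda$, which is pinned at some point $q$. For large $n$ both are pinned at $q$. So $q=g_np$, and $\sigma$ is pinned at $p$.

This holds at both ends of $\sigma$, so $\sigma$ is isolated. By minimality every chord is isolated, including $\delta$. This contradicts $g_n\sigma\ne g_n\sigma'$. ∎

Let $\sigma$ be a side of a gap of a minimal $\Lambda$, with outer arc $J$, and let $k$ fix the gap pointwise. Chords of $\Lambda$ near $\sigma$ have their ends in $\overline J$. So Lemma 7 gives the following.

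**(N)** *Every neighbourhood of $\sigma$ contains uncountably many chords of $\Lambda$ with both ends in $J$. If such a chord is close enough to $\sigma$ and bounds the closed arc $K\subset J$, then $K$ and $kK$ are nested.*

For the second statement, note that $K$ and $kK$ lie in $J$, their interiors overlap, and their chords do not cross.

## 6. An element with two stable points

Call $z\in\operatorname{Fix}(g)$ *stable* for $g$ if there is no $y\ne z$ with $g^{-n}y\to z$ as $n\to\infty$. We record four elementary facts about $g\neq1$.

- If $g$ has a fixed point, then $g$ and its positive powers have the same stable points.
- If $g$ has two stable points, then it fixes no leaf, by (P2).
- At most countably many fixed points are not stable, since each such point is an endpoint of a component of $S\setminus\operatorname{Fix}(g)$.
- If $g$ maps a closed arc $K$ into its interior, then $K$ contains a stable point. Indeed, $z=\sup\{x\in K:gx>x\}$ has arbitrarily small neighbourhoods $U$ with $gU\subset U$.

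**Proposition 8.** *Some nontrivial element of $G$ has two stable points.*

*Proof.* **Step 1: a collapsing sequence.** Take the boxes $Q_n$ of Lemma 5. By subdividing one of its arcs, cut $Q_n$ into $N_n$ boxes of equal $\mu_{s_n}$-measure, where $N_n\to\infty$ slowly. Replace $Q_n$ by the piece of largest $\mu_{t_n}$-measure. Now
$$\mu_{s_n}(Q_n)\to0\qquad\text{and}\qquad\mu_{t_n}(Q_n^\perp)\to0.$$

In $H_{s_n}$, take the midpoint of the shortest segment between the two half-planes spanned by $Q_n$. Move it into $D$ by some $u_n\in G$. Define $v_n$ in the same way for $Q_n^\perp$ in $H_{t_n}$. After passing to a subsequence, the arcs of $u_nQ_n$ shrink to the two ends of a chord $\gamma$, and the arcs of $v_nQ_n^\perp$ shrink to the two ends of a chord $\tau$.

Put $g_n=v_nu_n^{-1}$. Then $g_n$ converges locally uniformly to one end of $\tau$ on one component of $S\setminus\gamma$, and to the other end on the other component.

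**Step 2: either we are done or there is an invariant lamination.** Suppose some translate $h\tau$ crosses $\gamma$. Take small closed arcs about the two ends of $h\tau$. For large $n$, the element $(hg_n)^2$ maps each arc into its own interior, and we are done.

So assume that no translate of $\tau$ crosses a translate of $\gamma$. If no translate of $\gamma$ crosses $\gamma$, then $\overline{G\gamma}$ is an invariant lamination. If $h\gamma$ crosses $\gamma$, then $g_nh\gamma\to\tau$. Crossing is an open condition, so no translate of $\tau$ crosses $\tau$. Then $\overline{G\tau}$ is an invariant lamination.

**Step 3: using the lamination.** Pass to a minimal invariant lamination. By Lemma 6, some $k\ne1$ fixes a gap pointwise. If $\operatorname{Fix}(k)$ is uncountable, we are done.

Otherwise, by Lemma 7, only countably many chords of the lamination have an endpoint fixed by $k$. By (N), each outer arc contains a closed arc $K$, with neither endpoint fixed, such that $K$ and $kK$ are nested. So $k$ or $k^{-1}$ maps $K$ into its interior, and has a stable point there. There are at least three outer arcs, so one of $k,k^{-1}$ has two stable points. ∎

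## 7. The two laminations

**Lemma 9 (divergence).** *Let $g,g'$ be upward and not commensurable. Let $\gamma$ join two stable points of $g$, and let $\gamma'$ join two stable points of $g'$. If $\gamma$ and $\gamma'$ have no common endpoint, then*
$$d_t(\gamma_t,\gamma'_t)\to\infty\quad\text{as }t\to+\infty.$$
*In particular, they do not cross.*

*Proof.* Let $z_t\in\gamma_t$ and $z'_t\in\gamma'_t$ realize the distance. The point $z_t$ lies between the feet of the perpendiculars dropped to $\gamma_t$ from the ends of $\gamma'$.

For $t\ge0$, write $t=g^ns$ with $n=n(t)\ge0$ and $s\in[0,g0]$. Then $g^{-n}z_t$ lies on $\gamma_s$, between the feet of the ends of $g^{-n}\gamma'$. Each backward orbit of $g$ in $S$ converges. By stability, the ends of $g^{-n}\gamma'$ therefore stay in a compact subset of $S\setminus\gamma$. So $g^{-n(t)}z_t$ stays in a compact subset of $\widetilde M$. The same holds for $g'^{-n'(t)}z'_t$, with $n'(t)$ defined analogously.

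If $d_t(z_t,z'_t)$ were bounded along a sequence $t\to+\infty$, then $g^{-n(t)}g'^{\,n'(t)}$ would move $o_0$ a bounded distance along that sequence. By (P4), $g$ and $g'$ would be commensurable. ∎

**Proposition 10.** *Suppose an upward element $g$ has two stable points. Then there is a minimal invariant lamination $\Lambda^+$ with the following property. If an upward element $k$ fixes a gap pointwise, then the points of the gap are attracting for $k$, and each outer arc contains exactly one fixed point of $k$, which is repelling.*

*Proof.* Let $P$ be the set of stable points of $g$. Then $hP$ is the set of stable points of $hgh^{-1}$. Distinct translates of $P$ belong to non-commensurable conjugates of $g$. By Lemma 9, a chord with both ends in one translate never crosses a chord with both ends in another. The same then holds for their closures.

The action on $S$ is faithful, so $\overline P\ne S$. Let $\Sigma$ be the set of chords bounding components of $S\setminus h\overline P$, as $h$ ranges over $G$. These chords do not cross, so $\overline\Sigma$ is an invariant lamination.

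No chord of $\overline\Sigma$ crosses a chord with both ends in $\overline P$. So either $\overline P$ has two points or it lies in a gap. By Lemma 6, $P$ is finite. Hence each chord of $\Sigma$ joins two stable points of a conjugate of $g$, and each translate of $P$ contributes finitely many chords.

Let $\Lambda^+\subset\overline\Sigma$ be minimal. Let $k$ be upward and fix a gap of $\Lambda^+$ pointwise. Let $\sigma$ be a side of this gap, with outer arc $J$. By (N), $\sigma$ is a limit of chords of $\Lambda^+$ with both ends in $J$. It is therefore also a limit of chords of $\Sigma$ with both ends in $J$.

Take $K\subset J$ as in (N), bounded by a chord $\delta$. Between $\delta$ and $\sigma$ we can find two chords of $\Sigma$ that come from different translates of $P$ and have no common endpoint. Each separates $\delta$ from $\sigma$. So Lemma 9 gives $d_t(\sigma_t,\delta_t)\to\infty$ as $t\to+\infty$. Taking $t=k^n0$ and applying $k^{-n}$, we get
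$$d_0\big(\sigma_0,(k^{-n}\delta)_0\big)\to\infty.$$

Thus the diameter of $k^{-n}K$ tends to $0$. Since $K$ and $k^{-1}K$ are nested, we must have $k^{-1}K\subset K$, and the arcs $k^{-n}K$ shrink to a point. The arcs $K$ exhaust $J$, so one fixed point attracts all of $J$ under $k^{-1}$. Under $k$, every other point of $J$ tends to the endpoint of $J$ on its side. This holds for every outer arc, which proves the proposition. ∎

**Proof of Theorem B for atoroidal $M$.** By Proposition 8, some nontrivial element has two stable points. Choose the co-orientation so that it is upward. Proposition 10 gives $\Lambda^+$.

Let $k$ be upward and fix a gap of $\Lambda^+$ pointwise. Then $k^{-1}$ is downward and has at least three attracting fixed points. Apply Proposition 10 to $k^{-1}$, with the co-orientation reversed. This gives a minimal invariant lamination $\Lambda^-$, each of whose gaps consists of attracting points for the downward elements fixing it pointwise.

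No point is attracting for both $k$ and $k^{-1}$, so $\Lambda^+\ne\Lambda^-$. By minimality they have no common chord. By (Z), **no chord of $\Lambda^+$ shares an endpoint with a chord of $\Lambda^-$**.

For each sign, the planes $\Pi_\gamma$ with $\gamma\in\Lambda^\pm$ are disjoint, and their union is closed and $G$-invariant. To obtain a lamination chart near a point of $\Pi_\gamma$, extend the chords near $\gamma$ to a continuous one-parameter family of non-crossing chords. Use the parameter, arclength and $t$ as coordinates. We obtain laminations of $M$, also denoted $\Lambda^\pm$, that are transverse to $\mathcal F$ and meet it in geodesics. This proves (2).

By Lemma 6, a complementary region in $\widetilde M$ is swept out by the ideal polygons on a finite gap $A$. The pointwise stabilizer of $A$ is generated by an upward element and has finite index in the setwise stabilizer $G_A$. So the torsion-free group $G_A$ acts freely, properly and cocompactly on $L$. The region therefore descends to an ideal polygon bundle over the circle $L/G_A$. This proves (1).

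The polygons have at least three sides, so these bundles are irreducible, with incompressible and end-incompressible boundary. The leaves of $\Lambda^\pm$ lift to planes, so none is a sphere or a torus bounding a solid torus. Hence $\Lambda^\pm$ are essential.

Wherever $\Lambda^+$ and $\Lambda^-$ meet, the corresponding chords cross, so the two laminations are transverse. A component of $H_t\setminus(\Lambda^+_t\cup\Lambda^-_t)$ is the intersection of two finite-sided ideal polygons with no common ideal vertex. Its closure is a compact finite-sided polygon. This proves (3). ∎

## 8. The toroidal case

We use two classical results.

- *Barycentres* [DE]. A probability measure on $\partial\mathbb H^2$ with no atom of mass at least $1/2$ has a barycentre in $\mathbb H^2$. It depends continuously and equivariantly on the measure.
- *General position* (Roussarie, Thurston; see [CC, Theorem 9.5.5], and [Gab], [FP, Theorem 2.1] for low regularity). An embedded incompressible torus in a tautly foliated 3-manifold is isotopic to a leaf or to a transverse torus.

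Suppose that $\mathcal F$ has hyperbolic leaves and that $\Gamma\cong\mathbb Z^2$ is a subgroup of $G$. Theorem A applies. Being abelian, $\Gamma$ preserves a probability measure on $S$. If this measure had no atom of mass at least $1/2$, its barycentres in the $H_t$ would form a line on which $\mathbb Z^2$ acts freely and properly. That is impossible. So $\Gamma$ preserves a chord or fixes a point.

If $\Gamma$ preserves a chord $\gamma$, put $\Pi=\Pi_\gamma$.

Otherwise $\Gamma$ fixes exactly one point $p$. Two commuting increasing homeomorphisms of a line that each have a fixed point have a common one. So some $a\in\Gamma$ satisfies $ax>x$ on the whole line $S\setminus\{p\}$.

Choose upper half-plane coordinates on $H_t$, continuous in $t$, with $p=\infty$. The union of the half-discs with diameters $[x,ax]$ is the region under the graph of
$$y_t(u)=\max_{x\le u\le ax}\sqrt{(u-x)(ax-u)}.$$
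This function is positive and continuous in $(u,t)$. Let $\Pi$ be the union of these graphs. It is $\Gamma$-invariant because $\Gamma$ commutes with $a$.

In both cases $\Pi$ is a properly embedded $\Gamma$-invariant plane that is transverse to the leaves and meets all of them. The surface $\Pi/\Gamma$ has fundamental group $\mathbb Z^2$, so it is a torus. It is the required $\pi_1$-injective regulating immersed torus.

Finally, suppose $M$ contains an embedded incompressible torus. No leaf of $\mathcal F$ is a torus, so we may isotope it to be transverse to $\mathcal F$. A lift projects onto an interval of $L$ that is invariant under a subgroup $\mathbb Z^2$. A finite endpoint of this interval would be a leaf on which $\mathbb Z^2$ acts freely and properly by isometries, which is impossible in $\mathbb H^2$. So the torus is regulating. This completes the proof of Theorem B. ∎
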